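\documentclass[11pt,reqno]{amsart}
\usepackage[text={6.1in,9in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{setting}{Setting and notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\mubar}{\bar\mu}

\begin{document}
\title{Uniform growth rates for Milnor invariants of thick spherical links}
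\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komendarczyk, Koytcheff and Manin bounded the length $d$ Milnor invariants of a spherical link of thickness $\tau$ in $S^m$, polynomially in one regime and by $\exp(C(m,d)\tau^{-m})$ in the other. For distinct indices we find the optimal dependence on $d$ in both regimes. In particular, the constant in the exponent depends only on $m$. For repeated indices this remains true of first non-vanishing invariants, but it is false in general. We also find the order of growth in $\tau$ of every Milnor invariant, which settles the questions about repeated indices raised by those authors. Finally, we determine up to a constant factor the optimal thickness of every link of unknotted spheres in codimension at least $3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The \emph{thickness} of a submanifold of the unit sphere $S^m$ is its normal injectivity radius. A lower bound on thickness limits how complicated a link can be, and one would like to know exactly how it limits the algebraic invariants.

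For the Milnor invariants of classical links, this question was posed by Freedman and Krushkal \cite{FK}. Komendarczyk and Michaelides \cite{KM} gave polynomial bounds when the indices are distinct. Komendarczyk, Koytcheff and Manin \cite{KKM} then treated links of spheres of all dimensions, and discovered that the growth is often exponential. Their theorems concern one fixed invariant as $\tau\to0$, and are shown to be sharp when its indices are distinct. Here we let the invariant vary, allow repeated indices, and ask when the bounds are attained by \emph{every} link type.

\subsection{Milnor invariants}
Following Turaev \cite{Tur}, Porter \cite{Por} and \cite{KKM}, we define Milnor's invariants \cite{Mil1,Mil2} by Massey products. Details are recalled in \S\ref{S:massey}.

\begin{setting}
Let $m\ge3$. A link $f$ consists of disjoint smoothly embedded oriented spheres $K_k\subset S^m$ of dimensions $1\le p_k\le m-2$. The \emph{weight} of the letter $k$ is $w_k=m-2-p_k$. The letter is \emph{light} if $w_k=0$ and \emph{heavy} otherwise. A word $J$ has a length $|J|$ and a total weight $w(J)$, and we consider only words of weight at most $m-3$. A \emph{factor} of a word is a consecutive subsequence.

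Milnor invariants are indexed by words $I=\ell_1\cdots\ell_d$ with $\ell_1\ne\ell_d$ and $w(I)=m-3$. The last condition says that $\sum p_{\ell_i}=(m-2)(d-1)+1$. We call $I$ \emph{admissible} for $f$ if the Massey products vanish for all proper subsequences of $I$ and their cyclic permutations. The integer $\mubar_f(I)$ is then defined.

The word $I$ has \emph{polynomial type} if $d=2$ or some $p_{\ell_i}=1$. Otherwise it has \emph{exponential type}; equivalently, $d\ge3$ and at least two entries of $I$ are heavy. Put
\[M_I(\tau)=\sup\{|\mubar_f(I)| : f\text{ has thickness}\ge\tau\text{ and $I$ is admissible for }f\}.\]
Let $M_I^\circ(\tau)\le M_I(\tau)$ be the supremum over those links for which \emph{all} products of length less than $d$ vanish. This is the case of a \emph{first non-vanishing} invariant.

Throughout, $c$ and $C$ are positive constants \textbf{depending only on $m$}, whose values may vary. Any other dependence is displayed.
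\end{setting}

\subsection{Main results and an open question}
For distinct indices, \cite[Theorem A]{KKM} bounds $M_I(\tau)$ by $C(m,d)\tau^{-(m+1)(d-1)}$ in polynomial type and by $\exp(C(m,d)\tau^{-m})$ in exponential type. The constant that the proof gives in the exponent grows linearly with $d$. Our first theorem is sharp in $\tau$ and $d$ simultaneously.

\begin{thmA}\label{A}
Let $I=12\cdots d$ and suppose that $\tau^{-m}\ge Cd$.
\begin{enumerate}[(i)]
\item If $I$ has polynomial type, then
\[\Bigl(\frac{c\,\tau^{-m}}{d}\Bigr)^{\frac{m+1}{m}(d-1)}\le M_I(\tau)\le\Bigl(\frac{C\tau^{-m}}{d}\Bigr)^{\frac{m+1}{m}(d-1)}.\]
\item If $I$ has exponential type, then $\exp(c\,\tau^{-m})\le M_I(\tau)\le\exp(C\tau^{-m})$.
\end{enumerate}
\end{thmA}

Up to the constant this is the whole range, since there is no room for $d$ components when $\tau^{-m}<cd$. The upper bounds hold for all $\tau$, and they remain true with the ropelength $\sum_k\tau^{-p_k}\vol K_k$ in place of $\tau^{-m}$.

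For repeated indices, \cite[Theorem B]{KKM} gives the exponent $2(m+1)(d-1)$ in polynomial type and the bound $\exp(C(m,d)\tau^{-m})$ otherwise. The authors ask for the true exponent in the first case, and expect the second bound to be sharp. We answer both questions, again with an exponential rate that depends only on $m$.

\begin{thmA}\label{B}
Let $I$ be any word for which $\mubar(I)$ is not identically zero, and let $\tau\le\tau_0(m,I)$.
\begin{enumerate}[(i)]
\item If $I$ has polynomial type, then
\[c(m,I)\,\tau^{-(m+1)(d-1)}\le M_I^\circ(\tau)\le M_I(\tau)\le C^{d}\tau^{-(m+1)(d-1)}.\]
\item If $I$ has exponential type, then $\exp(c\,\tau^{-m})\le M_I^\circ(\tau)\le\exp(C\tau^{-m})$.
\end{enumerate}
In particular, the exponential bound of \cite{KKM} is sharp for every nontrivial invariant of exponential type.
\end{thmA}

One might now expect that $\limsup_{\tau\to0}\tau^m\log M_I(\tau)\le C$ for all $I$. This is false.

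\begin{thmA}\label{C}
For each $m\ge5$ there are words $I$ of arbitrarily large length $d$ such that $M_I(\tau)\ge\exp(c\sqrt d\,\tau^{-m})$ for all small $\tau$.
\end{thmA}

Thus the largest rate among words of length at most $d$ lies between $c\sqrt d$ and $Cd$. We leave its exact order open.

In codimension at least $3$, the upper bounds have a converse for each individual link.

\begin{thmA}\label{D}
Fix $m$ and $p_1,\dots,p_r\le m-3$. For a link $f$ with unknotted components of these dimensions, let $\tau(f)$ be the supremum of the thickness over its isotopy class. Then, up to factors independent of $f$,
\[\tau(f)^{-m}\asymp 1+\sum_{|I|=2}|\mubar_f(I)|^{\frac m{m+1}}+\sum_{|I|\ge3}\log\bigl(1+|\mubar_f(I)|\bigr).\]
\end{thmA}

\subsection{Structure of the paper}
The examples for Theorem \ref{A} are built in \S\ref{S:examples}, using facts about Massey products from \S\ref{S:massey}. In \S\ref{S:repeated} we prove the lower bounds in Theorem \ref{B}, and Theorem \ref{C}. All upper bounds are proved in \S\ref{S:upper}. There are two new steps there. A gauge transformation shows that each component needs only boundedly many expensive primitives when the indices are distinct. A determinant estimate shows that a first non-vanishing invariant can gain from the same expensive primitive only boundedly often. Theorem \ref{D} is deduced in \S\ref{S:converse}.

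\section{Thick Brunnian chains}\label{S:examples}

Our examples are higher-dimensional versions of Milnor's chains \cite{Mil1}. We build them in $\RR^{m-1}\times\RR$, with the last coordinate $t$ vertical. Corners are rounded, congruent corners in the same way. After scaling and applying a fixed chart, a link of thickness $\ge c$ in a cube of side $\rho$ becomes a link of thickness $\ge c/\rho$ in $S^m$. We will also \emph{fold} long boxes: laying $[0,1]^{m-1}\times[0,n]$ along a path through the cells of a grid embeds it in a cube of side $Cn^{1/m}$, with uniformly bounded local geometry.

\subsection{Clasps and chains}
Let $1\le a\le m-2$, $b\ge0$ and $a+b\le m-1$. The \emph{standard $(a,b)$-handle} is a thin tubular neighborhood $D^a\times D^b$, in $\RR^{a+b-1}\times[0,\infty)$, of the upper unit hemisphere of $\RR^a\times\RR$. Its \emph{foot} is $S^{a-1}\times D^b$ and its \emph{side} is $D^a\times\partial D^b$. If $b=0$, both the handle and its side are the hemisphere itself. We make handles vertical near their feet.

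\begin{defn}
Let $a+a'=m-1$. A \emph{clasp} is a pair of disjoint handles in a cube. One stands at the center of the bottom face and is isotopic in the cube, rel its foot, to the standard $(a,b)$-handle. The other hangs from the top face and is likewise isotopic to an inverted standard $(a',b')$-handle. Each isotopy ignores the other handle. Closing up the two cores by flat discs in the faces defines the \emph{linking number} of the clasp.

The clasp has \emph{size} $\rho$ if the cube has side $\rho$, and the union of the two sides has thickness $\ge c$ and stays at distance $\ge c$ from the faces except near the feet.
\end{defn}

Given weights with $w_1+\dots+w_d=m-3$, put
\[a_j=1+\sum_{i>j}w_i\quad(j<d),\qquad b_j=1+\sum_{i<j}w_i\quad(j>1),\qquad b_1=a_d=0.\]
Then $a_j+b_{j+1}=m-1$, $a_1=p_1$, $b_d=p_d$, and $a_j+b_j=p_j+1$ for $1<j<d$.

For $1<j<d$, remove an open disc from the standard $S^{a_j}\times S^{b_j}\subset\RR^{p_j+2}\subset\RR^m$. What remains is a thickened wedge of spheres $\alpha_j\vee\beta_j$ of dimensions $a_j$ and $b_j$. Position it as a fixed piece in a horizontal slab, the \emph{junction}, together with a standard $(a_j,b_j)$-handle above the slab along $\alpha_j$ and an inverted $(b_j,a_j)$-handle below it along $\beta_j$. For $j=1$ and $j=d$ use a single sphere $\alpha_1$ or $\beta_d$, with one hemisphere as the junction and the other as the handle.

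Now stack the $d$ junctions, and replace the two handles between consecutive junctions by a clasp. We obtain disjoint manifolds $P_1,\dots,P_d$. The corresponding \emph{chain} is the link with $K_1=P_1$, $K_d=P_d$, and $K_j=\partial P_j$ otherwise.

\begin{lem}\label{chain}
A chain is Brunnian. If its clasps have linking numbers $L_1,\dots,L_{d-1}$, then $\mubar(12\cdots d)=\pm L_1\cdots L_{d-1}$. For every other ordering of the middle indices, $\mubar(1j_2\cdots j_{d-1}d)=0$.
\end{lem}
\begin{proof}
Since each handle is isotopic to a standard one, $\alpha_j$ bounds a disc in the $j$th slab together with the cube above it. For $1<j<d$, surgery along this disc turns $P_j$ into a disc bounded by $K_j$. The same holds for $\beta_j$ and the cube below. So once $K_j$ is deleted, its neighbors bound discs missing the other components, and they split off as unknots. Continuing along the chain shows that it is Brunnian. The same discs show that the only nonzero linking numbers between the spheres $\alpha,\beta$ of different $P_j$ are $\lk(\alpha_j,\beta_{j+1})=\pm L_j$.

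We compute with Proposition \ref{facts}(c), in the manner of Cochran's derived links \cite{Coc}. For $1<j<d$ let $A_j$ be a Thom form of $P_j$. These forms have disjoint supports, so we may put $A_J=0$ for longer words in the middle letters.

Let $j_1=1$. Suppose the prefix $j_1\cdots j_i$ has been assigned a form $\eta_i$ on $S^m$ whose differential is supported near $P_{j_i}$ and is dual to a cycle $z_i$ in $P_{j_i}$. We begin with $z_1=\alpha_1$. Near $P=P_{j_{i+1}}$ the form $\eta_i$ is closed, and its periods are linking numbers with $z_i$. It is exact near the sphere $\partial P$, because this sphere bounds $P$. After subtracting an exact form, we may assume that it vanishes there. Then $\eta_i\wedge A_{j_{i+1}}$ is closed on $S^m$, and it is dual to the cycle $z_{i+1}$ in $P$ characterized by $z_{i+1}\cdot z=\pm\lk(z_i,z)$. Take a primitive, with the appropriate sign, as $\eta_{i+1}$.

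It follows that $z_i=\pm L_1\cdots L_{i-1}\alpha_i$ if $j_1\cdots j_i=1\cdots i$, and $z_i=0$ otherwise. The invariant is $\pm\int_{K_d}\eta_{d-1}=\pm\lk(z_{d-1},\beta_d)$.
\end{proof}

\subsection{Polynomial construction}
The following recipe produces handles isotopic to the standard one. Take disjoint normally framed $(a+1)$-discs. Join them to each other and to the half-disc spanned by the standard core, in the pattern of a tree, by framed bands that respect orientations and miss the interiors of the discs. The union is a framed disc which shrinks back to the half-disc. Thicken its free boundary along the conormal and $b-1$ vectors of the framing, or not at all if $b=0$. To control thickness, only a collar of this boundary and its framing need bounded geometry.

We apply this to a cabled Hopf link, like the one in \cite[\S2.1]{KKM}.

\begin{lem}\label{polyclasp}
For any two handle types with $a+a'=m-1$ and any integer $|L|\le n^{m+1}$, there is a clasp of size $Cn$ with linking number $L$.
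\end{lem}
\begin{proof}
Magnify a Hopf link of round spheres $S^a\sqcup S^{a'}$ by $Cn$. Choose coordinates $\RR^{a+1}\times\RR^{a'}$ in which the first is the sphere of radius $R$ in $\RR^{a+1}\times0$. Replace it by the $n^{a'+1}$ spheres of radii $R+1,\dots,R+n$ in the planes $\RR^{a+1}\times\{z\}$, where $z\in\{1,\dots,n\}^{a'}$.

These spheres bound disjoint framed discs. Indeed, erect on each a collar in the first $z$-direction, whose height lies in $[\frac1{10},\frac15]$ and increases with the radius, and cap it by a flat disc. Join spheres of consecutive radii in each plane by short bands on the side opposite to the collars. Join the outermost spheres of adjacent planes, along a spanning tree of the grid, by short bands on the outside. All the bands can have uniformly bounded geometry. By passing to a subtree, we can use any number $s\le n^{a'+1}$ of the spheres.

Treat $S^{a'}$ in the same way, with $s'\le n^{a+1}$ spheres. The linking number is $\pm ss'$. Since $a+a'+2=m+1$, division with remainder writes $|L|$ as a sum of two such products. So take two such configurations, and join their outermost spheres to the respective half-discs by long bands.
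\end{proof}

\subsection{Exponential construction}
Next we place the telescope of \cite[\S2.2]{KKM}, which goes back to \cite[\S4]{FK}, inside a handle isotopic to the standard one. This keeps the links Brunnian.

\begin{lem}\label{expclasp}
If $a,b\ge2$, then for any integer $|L|<2^n$ there is a clasp of size $Cn^{1/m}$ with linking number $L$.
\end{lem}
\begin{proof}
The foot $\Sigma=S^{a-1}\times D^b$ is a domain in $\RR^{p}$, where $p=a+b-1\ge a+1$. Two parallel copies of its core bound parallel flat $a$-discs in $\RR^p$. Joining these discs by an orientation-respecting band in $\Sigma$ gives an unknotted sphere in $\Sigma$ homologous to twice the core. Hence there is a compactly supported isotopy $\phi_s$ of $\RR^p$, starting at the identity, such that $\phi_1$ maps $\Sigma$ into its interior with degree $2$ on $H_{a-1}$.

Define a block in $\RR^p\times[0,1]$ whose slice at height $t$ is $\phi_{3t-1}(\Sigma)$ for $\frac13\le t<\frac23$, and $\Sigma$ otherwise. Stack $n$ blocks and put $D\times[n,n+1]$ on top, where the disc $D$ is the convex hull of $\Sigma$. Call the result $E$.

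A level-preserving isotopy that undoes the $\phi_s$ turns the slices of $E$ into an increasing sequence $\Sigma=\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_n\subset D'$, where $D'$ is a disc. Pushing along vertical lines then takes $E$ to $\Sigma\times[0,n]\cup D'\times[n,n+1]$. We may enlarge $D'$ to a round disc and then shrink it to $D$. So $E$ is isotopic rel its foot to the standard handle.

The part of $E$ below an integer height $i$ retracts onto $\Sigma\times\{i\}$, and the foot maps with degree $2^i$. Therefore a meridian $a'$-sphere of $\Sigma\times\{i\}$ in $\RR^{m-1}\times\{i\}$ has linking number $\pm2^i$ with the closed-up core of $E$. For the second handle, run a band down from the top alongside $E$, and attach to it the discs bounded by those meridians for which the $i$th binary digit of $|L|$ is $1$. With suitable orientations the linking number is $L$.

The picture is assembled from finitely many kinds of pieces in a box of bounded width and length $n+C$. Fold this box into a cube, with its ends on the bottom and top faces.
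\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{A}]
For (i), use Lemma \ref{polyclasp} with $L=n^{m+1}$ in all $d-1$ clasps. The chain lies in a box of width $Cn$ and length $Cdn$. Fold it, at scale $Cn$, into a cube of side $Cnd^{1/m}$. The invariant is $\pm n^{(m+1)(d-1)}$, and we may take $n=\lfloor c(\tau^{-m}/d)^{1/m}\rfloor\ge1$.

For (ii), permute the indices cyclically so that the first is heavy and some index after the second is heavy. Then $a_2,b_2\ge2$. Use Lemma \ref{expclasp} in the second clasp, and clasps of bounded size and linking number $1$ elsewhere. After folding the rest of the chain, the link lies in a cube of side $C(n^{1/m}+d^{1/m})$. So we may take $n=\lfloor c\tau^{-m}\rfloor$.

The constants are independent of $d$ because there are only finitely many kinds of junction for each $m$.
\end{proof}

Later we will need to change a few clasps in an otherwise fixed link.

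\begin{lem}\label{insert}
Fix a link $f$ and $r$ disjoint embedded cubes, each meeting $f$ in the sides of a clasp. Replace these clasps by clasps with the same feet and of size at most $\rho$. The resulting link is isotopic to one of thickness at least $1/(C(m,r)\rho+C(f))$.
\end{lem}
\begin{proof}
Once and for all, pull the cubes out of a ball containing the rest of $f$, so that each is attached to the ball by two cylinders over its feet. Enlarge the contents of the ball until they have thickness $\ge c$, keeping the cylinders of standard width where they leave it. The ball now has radius $C(f)$. The new cubes and the cylinders leading to them fit within distance $C(m,r)\rho$ of the ball.
\end{proof}

\section{Massey products and connections}\label{S:massey}

\subsection{Definitions and known properties}
Let $N_k$ be disjoint closed tubes around the $K_k$, and let $X_J$ be the exterior of the tubes whose letters occur in $J$. Let $u_k\in H^{w_k+1}(X_k;\RR)$ be the Alexander dual of $K_k$. The classes $u_k$ with $k\in J$ form a basis of the cohomology of $X_J$ in degrees $1,\dots,m-2$. We identify a class of degree $m-1$ with the list of its integrals over the $\partial N_k$.

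We use the language of Chen's formal connections \cite{Chen}. Take noncommuting variables $x_k$ of degree $-w_k$, and use the Koszul sign rule. A \emph{connection} is a sum $A=\sum_{|J|\ge1}A_Jx_J$ of total degree $1$, so that $A_J$ is a form of degree $w(J)+1$. Its \emph{curvature} $F_A=\dd A+A^2$ satisfies
\begin{equation}\label{bianchi}
\dd(A^2)=\dd F_A=-[A,F_A].
\end{equation}
We say that $A$ is \emph{flat on} $J$ if $(F_A)_J=0$. It is \emph{adapted} if each $A_J$ is defined on $X_J$ and $A_k$ represents $u_k$.

Let $v_1,\dots,v_d$ be cohomology classes on subspaces $Z_1,\dots,Z_d$ of $S^m$. Take variables $\epsilon_i$ of degree $1-\deg v_i$, with $\epsilon_i\epsilon_j=0$ unless $j=i+1$. A \emph{defining system} is a connection $B=\sum_{(i,j)\ne(1,d)}B_{ij}\epsilon_i\cdots\epsilon_j$ such that $B_{ij}$ is defined on $Z_i\cap\dots\cap Z_j$, $B_{ii}$ represents $v_i$, and $B$ is flat on all proper intervals. Its \emph{value} is the class of the remaining coefficient of $B^2$. The Massey product is the set of values.

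Write $\langle J\rangle$ for the product of the classes $u_k\in H^*(X_k)$ listed by $J$. It \emph{vanishes} if it is $\{0\}$. This is automatic when $w(J)<m-3$, since then $H^{w(J)+2}(X_J)=0$. If $A$ is adapted and flat on the proper factors of $J$, then $(A^2)_J$ represents an element of $\langle J\rangle$. For admissible $I$ we set $\mubar(I)=\int_{\partial N_{\ell_d}}\langle I\rangle$. This agrees with \cite{KKM} up to a sign determined by the dimensions.

\begin{prop}[{\cite[\S4.2--4.3, Theorem 5.1 and Proposition 5.4]{KKM}}]\label{facts}
Let $I$ be admissible.
\begin{enumerate}[(a)]
\item The product $\langle I\rangle$ is the single class $\mubar(I)v$, where $v$ is dual to a path from $K_{\ell_1}$ to $K_{\ell_d}$. Cyclic permutations change $\mubar(I)$ at most by a sign determined by the dimensions.
\item Invariants with distinct indices satisfy the shuffle relations: for nonempty words $J,J'$, a signed sum of $\mubar(J''k)$ over all shuffles $J''$ of $J$ and $J'$ is zero.
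\item Let $I=I'k$, where $k$ does not occur in $I'$. Let $A$ be adapted and flat on all factors of $I'$. Suppose that $g=1+\sum g_Jx_J$ is defined on $N_k$, has degree $0$, and satisfies $(\dd g+Ag)_J=0$ for the proper suffixes $J$ of $I'$. Then $\mubar(I)=\pm\int_{K_k}(Ag)_{I'}$.
\end{enumerate}
\end{prop}

Part (a) is proved by pulling back from a link of parallel copies. That proof applies also to cyclic permutations whose first and last letters agree, and for them it gives the product zero.

We note one consequence. Suppose that all shorter products with distinct indices vanish. Then the invariants indexed by the orderings of $1,\dots,d$ are universal linear functions of those with prescribed first and last letters $i$ and $k$. Indeed, (a) moves $k$ to the end. The shuffle relation for $J$ and $iJ'$ then expresses $\mubar(JiJ'k)$ through words in which $i$ comes earlier. In particular, all length $d$ invariants of a chain are proportional to $L_1\cdots L_{d-1}$.

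\subsection{Substitution}
The next lemma is a form of the usual uniqueness and multilinearity of Massey products.

\begin{lem}\label{subst}
Let $U_1,U_2,\ldots\subset S^m$ be disjoint compact $m$-manifolds covering the tubes of $f$, and say that the components in $U_\kappa$ have \emph{color} $\kappa$. Assume that these components form a basis of $\bigoplus_{n=1}^{m-2}H_n(U_\kappa;\RR)$. For $i=1,\dots,d$ let $v_i=\sum_kn_{ik}u_k$ be a homogeneous class on the exterior of $U_{\kappa_i}$. Suppose that $\langle J\rangle$ vanishes whenever $2\le|J|<d$ and the colors of $J$ form a subsequence of $\kappa_1\cdots\kappa_d$. Then the product of $v_1,\dots,v_d$ is the single class
\[\sum n_{1k_1}\cdots n_{dk_d}\langle k_1\cdots k_d\rangle,\]
and each product in this sum is a single class.
\end{lem}
\begin{proof}
By induction on length, choose an adapted connection $A$ that is flat on all the words $J$ in the hypothesis. Consider graded substitutions $\phi$ with $\phi(x_k)=\sum_in_{ik}\epsilon_i+(\text{longer terms})$, where $\epsilon_i\cdots\epsilon_j$ may occur only if the color of $k$ is among $\kappa_i,\dots,\kappa_j$. Such a $\phi$ kills every word whose colors are not a subsequence of $\kappa_1\cdots\kappa_d$. So $\phi(A)$, without its top coefficient, is a defining system with value $\sum n_{1k_1}\cdots n_{dk_d}[(A^2)_{k_1\cdots k_d}]$.

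Let $B$ be any defining system, and suppose that it agrees with some $\phi(A)$ in lengths less than $n<d$. On an interval $[i,j]$ of length $n$ their difference is closed. By Alexander duality it equals $\sum t_kA_k+\dd\eta$, where the color of each $k$ is among $\kappa_i,\dots,\kappa_j$. Absorb the sum into $\phi$. Remove $\dd\eta$ by the gauge transformation $B\mapsto gBg^{-1}-\dd g\,g^{-1}$ with $g=1+\eta\,\epsilon_i\cdots\epsilon_j$. This conjugates the curvature, so it preserves the value. By induction, $B$ has the same value as $\phi(A)$. The last assertion is the case in which the $U_\kappa$ are the tubes themselves.
\end{proof}

A \emph{fusion} of a colored link joins the components of each color, assumed to have equal dimensions, by orientation-respecting tubes along a tree of arcs. A connected sum $f\#f'$ is a fusion of a split union. Let $-f$ be the mirror image of $f$, oriented so that the classes $u_k$ correspond. The normal bundle of an embedded sphere has a nowhere zero section \cite{Mas}, so components have parallel copies. Let $f^{(2)}$ be obtained by fusing two parallel copies inside each tube.

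\begin{cor}\label{operations}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that the products of all proper subsequences of $J$ vanish for $f$ and $f'$. Then they vanish for $-f$, $f^{(2)}$ and $f\#f'$, and
\[\langle J\rangle_{-f}=-\langle J\rangle_f,\qquad\langle J\rangle_{f^{(2)}}=2^{|J|}\langle J\rangle_f,\qquad\langle J\rangle_{f\#f'}=\langle J\rangle_f+\langle J\rangle_{f'}.\]
\item For a fusion of a $d$-component chain, all products of length less than $d$ vanish. For $|I|=d$, its invariant $\mubar(I)$ is the sum of the invariants of the chain over the orderings whose colors spell $I$. If all components are heavy, all other products vanish.
\end{enumerate}
\end{cor}
\begin{proof}
Reflection reverses the orientation of each $\partial N_k$. For $f^{(2)}$, apply Lemma \ref{subst} with $U_k=N_k$ and the classes $2u_k$. For a fusion, let $U_\kappa$ consist of the tubes of color $\kappa$ and the thickened arcs, and use the sum of the $u_k$ of that color. In either case a defining system for the new link restricts to one as in the lemma, and its value is detected on the $\partial U_\kappa$. So the formulas follow by induction on length, once we identify the vanishing terms.

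In a split union, the forms for the two parts can be supported in disjoint balls, so mixed products vanish. In a chain, the product of any word omitting a letter vanishes, since proper sublinks are trivial. A word containing every letter has length at least $d$. It is an ordering of the letters if its length is $d$, and also if all letters are heavy, since its weight is at most $m-3$.
\end{proof}

\section{Examples with repeated indices}\label{S:repeated}

\subsection{Every nontrivial invariant is detected by a fused chain}
Cochran \cite{Coc} realized classical invariants by fusing Brunnian links, and fusion is suggested in \cite[\S1.3]{KKM} as a source of thick examples. The following argument avoids having to decide which invariants are trivial.

\begin{lem}\label{span}
Suppose that all products of length less than $d=|I|$ vanish for $f$. Color the positions of $I$ by their letters, and choose two positions. Consider the chains indexed by the positions which have the chosen two as ends and all $L_j=1$. Then the vector of invariants of $f$ indexed by the rearrangements of $I$ is a rational combination of the corresponding vectors for fusions of these chains.
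\end{lem}
\begin{proof}
Form a link $\tilde f$ with a parallel copy of $K_{\ell_i}$ in $N_{\ell_i}$ for each position $i$. We can arrange that the copies in any one tube have vanishing products of length at most $d$. To do so, take the connected sum of this sublink with its mirror image, placed in a small ball in the tube. By Corollary \ref{operations}(a) this kills its shortest nonzero products. Repeat as necessary. Each copy remains homologous to $K_{\ell_i}$ in $N_{\ell_i}$.

A word of distinct positions that is not confined to one tube can be rotated so that its ends lie in different tubes. A defining system for it restricts to one for the corresponding word for $f$, so the two invariants agree. By induction and Proposition \ref{facts}(a), all shorter products of $\tilde f$ with distinct indices vanish. Moreover, an ordering that spells a rearrangement $I'$ with different ends has invariant $\mubar_f(I')$.

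By Lemma \ref{chain} and the consequence of Proposition \ref{facts} noted above, the vector of invariants of $\tilde f$, indexed by all orderings, is a linear combination of the vectors of our chains. Sum over the orderings that spell $I'$. Their number is positive and independent of $I'$, so Corollary \ref{operations}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{B}]
Let $I$ be admissible for $f$, with $\mubar_f(I)\ne0$. Suppose the shortest nonzero product of $f$ has length $n<d$. Replace $f$ by the connected sum of $f^{(2)}$ and $2^n$ copies of $-f$. By Corollary \ref{operations}(a), this kills all products of length $n$, keeps $I$ admissible, and multiplies $\mubar(I)$ by $2^d-2^n\neq0$. So we may assume that all products of length less than $d$ vanish.

Lemma \ref{span} now gives a fused chain with $\mubar(I)\ne0$. Changing its clasps multiplies this integer by $\pm L_1\cdots L_{d-1}$, and all shorter products still vanish. For (i), insert clasps from Lemma \ref{polyclasp} with $L_j=n^{m+1}$. By Lemma \ref{insert} we may take $n\ge c(m,I)/\tau$.

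For (ii), choose two heavy positions as the ends of the chain, so that $a_2,b_2\ge2$. Change only the second clasp, using Lemma \ref{expclasp} with $L=2^{n-1}$. The thickness is at least $1/(Cn^{1/m}+C(m,I))$. So for small $\tau$ we may take $n\ge c\tau^{-m}$.
\end{proof}

\subsection{Using one telescope many times}
\begin{proof}[Proof of Theorem \ref{C}]
Put $a=2$ and $b=m-3\ge2$. The letters $1,2,3$ will be light, while $p_4=a$ and $p_5=b$. For $n\ge2$ let
\[I'=1^n\,2\,1^{n-1}\,2\cdots2\,1\;4\;3^{n-1},\qquad I=I'5,\]
where exponents denote repetition. Then $w(I)=m-3$ and $d=n(n+5)/2$. We construct links, differing only in one clasp with linking number $\pm L+O(1)$, for which $I$ is admissible and $\mubar(I)=\pm L^{n-1}$. The theorem then follows from Lemmas \ref{expclasp} and \ref{insert}.

\emph{An identity.} Let $x,y$ be noncommuting variables and let $z$ be central. Put $\mathsf q_1=1$ and $\mathsf q_j=yx^{j-1}\mathsf q_{j-1}$. For $j>i$ the word $\mathsf q_j$ ends in $x^i\mathsf q_i$. So we can define integer polynomials $\mathsf p_j$ by descending induction, through
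\[\mathsf p_n=1,\qquad\sum_{j=i}^n\mathsf p_jx^i\mathsf q_j=0\quad(i<n).\]
Every monomial of $\mathsf p_j$ contains $y$ exactly $n-j$ times. Set
\[\varphi=\sum_{j=1}^n\mathsf p_jz^{j-1},\qquad G=\sum_{i\ge1}L^{i-1}x^i,\qquad\psi=\sum_{j=1}^n\mathsf q_jz^{n-j}.\]
Discarding all monomials that are not subsequences of $x^n\mathsf q_nz^{n-1}$, we have
\begin{equation}\label{identity}
\varphi G\psi=L^{n-1}x^n\mathsf q_nz^{n-1}.
\end{equation}
Indeed, the term involving $\mathsf p_jx^i\mathsf q_{j'}$ has too many $z$'s if $j>j'$, and too many $y$'s if $j<j'$. If $j=j'<i$, it uses all the $y$'s and one of its blocks of $x$'s is too long. The remaining terms cancel unless $i=n$.

\emph{The link.} Take the junction for $S^a\times S^b$ and one clasp between an $(a,b)$-handle and a $(b,a)$-handle. Glue them cyclically inside a solid torus in $\RR^m$. The result is a hypersurface $P$, diffeomorphic to a punctured $S^a\times S^b$, whose spheres $\alpha$ and $\beta$ clasp each other. Let $K_1=\partial P$, and let $K_2,K_3$ bound small discs away from $P$. These three hypersurfaces determine a covering of the complement whose deck group $\Gamma$ is free on $t_1,t_2,t_3$. Fix a lift of the complement of the hypersurfaces, and use it to lift cycles. Regard $\varphi$ and $\psi$ as elements of $\ZZ[\Gamma]$ by substituting $x=t_1-1$, $y=t_2-1$ and $z=t_3^{-1}-1$ in the formulas above.

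For each term $\pm g$ of $\psi$, take a parallel meridian $a$-sphere of the handle along $\beta$. Let $\theta$ be the sum of the meridians of these spheres, each oriented to have the same linking number with its sphere as $\beta$ does. Form $K_4$ by tubing the spheres to a small unknot with meridian $\nu$. Choose the orientations, and the classes of the arcs in $\Gamma$, so that $\theta=\psi\nu$ in $H_b(\tilde X)$, where $\tilde X$ is the $\Gamma$-cover of $X_{1234}$.

Let $\gamma$ be a meridian $b$-sphere of the handle along $\alpha$. Tube together copies of $\gamma$ in the same way, to get a sphere $K_5$ with a lift in the class $\varphi\gamma$. All of these choices are made outside the clasp and independently of it.

Label the two push-offs of $\beta$ from $P$ so that $\beta^+=t_1\beta^-$ in $H_b(\tilde X)$. Their linking numbers with $\alpha$ differ by one, and if $a=b$ their linking numbers with $\beta$ are zero. Apply Alexander duality in the complement of the hypersurfaces and the untubed spheres. For a suitable orientation of $\gamma$ it gives
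\[\beta^-=L\gamma+\theta,\qquad\beta^+=(L+1)\gamma+\theta,\]
where $L$ is, up to sign and an additive constant, the linking number of the clasp. These homologies miss the arcs by general position, because $b+2<m$. Hence in $H_b(\tilde X)$
\begin{equation}\label{seifert}
\bigl(1-L(t_1-1)\bigr)\gamma=(t_1-1)\psi\nu.
\end{equation}

\emph{The invariants.} Work modulo words that are not subsequences of $I'$. Let $\omega_1,\omega_2,\omega_3$ be disjointly supported Thom forms of the hypersurfaces. Then $A^0=\sum\omega_i\log(1+x_i)$ is flat. Since $w(I')<m-3$, it extends to a flat adapted connection $A=A^0+A'$, where $A'$ collects the words containing $4$. By adding multiples of $A_4$ at each step we arrange that $\int_\nu A'=\pm x_4$.

On $\tilde X$ solve $\dd u=-A^0u$, with $u=1$ on the lift of $\nu$. Flatness says that $\Omega=u^{-1}A'u$ is closed. We choose between each generator $t_i$ and its inverse, from the outset, so that $t_i^*\Omega=(1+x_i)\Omega(1+x_i)^{-1}$. In $I'$ the letters $1,2$ precede $4$ and the letter $3$ follows it. So $t_1-1$ and $t_2-1$ act on the periods of $\Omega$ by left multiplication by $x_1$ and $x_2$, while $t_3^{-1}-1$ acts by right multiplication by $x_3$. Now \eqref{seifert} and \eqref{identity} give
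\[\int_{K_5}\Omega=\pm\,\varphi G\psi\cdot x_4=\pm L^{n-1}x_{I'}.\]

The tube $N_5$ lifts to $\tilde X$, and on it we can solve $\dd v=-\Omega$ in all words except $I'$. Then $g=u(1+v)$ satisfies $\dd g+Ag=u(\dd v+\Omega)=\Omega_{I'}x_{I'}$. A subsequence of $I$ has weight $m-3$ only if it contains both $4$ and $5$. By induction on length and Proposition \ref{facts}(a,c), the products of all proper subsequences and their cyclic permutations vanish, and $\mubar(I)=\pm L^{n-1}$.
\end{proof}

\section{Upper bounds}\label{S:upper}

Let $f$ have thickness at least $\tau$, and rescale $S^m$ by $1/\tau$. From now on $N_k$ is the tube of radius $1/2$ and $V_k=\vol N_k$. Thus $V_k$ is comparable to the ropelength of $K_k$, and
\[V_k\ge c,\qquad\sum_kV_k\le C\tau^{-m}.\]
So the next theorem contains all the upper bounds in Theorems \ref{A} and \ref{B}.

\begin{thm}\label{upper}
Let $I$ be admissible for $f$, and put $V_I=V_{\ell_1}+\dots+V_{\ell_d}$.
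\begin{enumerate}[(a)]
\item If $I$ has polynomial type, then $|\mubar(I)|\le(CV_I/d)^{\frac{m+1}m(d-1)}$.
\item If $I$ has exponential type and distinct letters, then $|\mubar(I)|\le\exp(CV_I)$.
\item If $I$ has exponential type and all products of length less than $d$ vanish, then $|\mubar(I)|\le C(m,d)\exp(C\tau^{-m})$.
\end{enumerate}
\end{thm}

As in \cite[\S6]{KKM}, each $K_k$ has a Thom form $\xi_k$ supported in the interior of $N_k$ with $\|\xi_k\|_\infty\le C$. Also $K_k$ is covered by at most $CV_k$ balls of radius $1/2$ centered on it. So any two points of $N_k$ are joined in $N_k$ by a path of length at most $CV_k$.

\subsection{Coisoperimetric inequalities}
On $S^m$ let $\Prim=\dd^*\Delta^{-1}$, which sends each exact form to a primitive. It is a pseudodifferential operator of order $-1$, so its kernel is bounded by $C\operatorname{dist}(\cdot,\cdot)^{1-m}$. This bound is invariant under scaling.

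\begin{lem}\label{riesz}
Let $\lambda>0$ and $\Lambda=\lambda^m$, and put $\|\omega\|_\lambda=\|\omega\|_\infty+\Lambda^{-1/2}\|\omega\|_2$. Then
\[\|\Prim(\omega\wedge\omega')\|_\lambda\le C\lambda\|\omega\|_\lambda\|\omega'\|_\lambda,\qquad\|\Prim(\xi_k\wedge\omega)\|_\lambda\le C\lambda(1+V_k/\Lambda)\|\omega\|_\infty.\]
\end{lem}
\begin{proof}
Split the kernel at distance $\lambda$. The near part has $L^1$ norm at most $C\lambda$ in each variable. The far part is bounded by $C\lambda\Lambda^{-1}$ and, since $m\ge3$, has $L^2$ norm at most $C\lambda\Lambda^{-1/2}$ in each variable. Together with $\|\eta\|_2^2\le\|\eta\|_\infty\|\eta\|_1$, this gives
\[\|\Prim\eta\|_\lambda\le C\lambda(\|\eta\|_\infty+\Lambda^{-1}\|\eta\|_1).\]
Both claims follow, the first by Cauchy--Schwarz.
\end{proof}

For a linear map $T$ of Euclidean spaces, put $\HH(T)=\det(1+T^*T)^{1/2}$. The next lemma refines \cite[Lemma 6.6]{KKM}: the exponential bound holds for the product of all the large singular values together. The integrality argument is familiar from L\"uck's approximation theorem \cite{Luck}.

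\begin{lem}\label{cech}
Let $U=N_k$ and $V=V_k$, or let $U$ be the exterior of the link and $V=\tau^{-m}$. Give forms on $U$ the supremum norm. There is a linear operator $h=h_0+\iota T\pi$ sending each exact form to a primitive, such that $h_0,\iota,\pi$ have norm at most $CV$, and $T$ is a map of Euclidean spaces of dimension at most $CV$ with $\HH(T)\le e^{CV}$. In particular $\|h\|\le e^{CV}$.
\end{lem}
\begin{proof}
Pushing radially in the tubes gives a smooth map from the $\frac1{10}$-neighborhood of $U$ to $U$, and a homotopy in $U$ from its restriction to the identity. Both have bounded derivative. So at the cost of a bounded term in $h_0$, we may start with a form $\omega$ on this neighborhood. Cover $U$ with bounded overlap by at most $CV$ balls of radius $\frac1{10}$ centered in $U$, with a partition of unity on $U$ having bounded derivatives.

Nonempty intersections of the balls are convex, so coning gives bounded Poincar\'e operators on them. The \v Cech--de Rham zigzag \cite[\S\S8--9]{BT} then produces a real cochain $\pi\omega$ on the nerve, which is a coboundary if $\omega$ is exact. For any $a$ with $\delta a=\pi\omega$, the collating formula gives a primitive $h_0\omega+\iota a$ on $U$. These operators are linear and bounded by $C$ in supremum norms. Hence they are bounded by $CV$ when cochains carry the Euclidean norm.

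Let $T$ be the Moore--Penrose inverse of $\delta$. The nonzero singular values $\sigma_i$ of $\delta$ are at most $C$. Moreover $\prod\sigma_i^2\ge1$, since up to sign this is a nonzero coefficient of the characteristic polynomial of the integer matrix $\delta^*\delta$. Therefore $\HH(T)^2=\prod(1+\sigma_i^{-2})\le\prod(1+\sigma_i^2)\le e^{CV}$.
\end{proof}

\subsection{An integral formula}
We use a variant of \cite[Theorem 4.3]{KKM} which permits repeated light letters without doubling any component. We seek a connection $A$ on all of $S^m$, and series $Y_k=x_k+(\text{longer words containing }k)$ of degree $-w_k$ on $N_k$, such that
\begin{equation}\label{system}
\dd Y_k+[A,Y_k]=0,\qquad F_A=\sum_k\xi_kY_k.
\end{equation}
The sign of $\xi_k$ is chosen so that its primitive represents $u_k$.

\begin{prop}\label{formula}
Let $I$ be admissible, with no heavy letter repeated. Then \eqref{system} can be solved on the proper factors of $I$ by induction on length, with any choice of primitives at each step. For $k=\ell_d$ we have
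\[\mubar(I)=\pm\int_{K_k}[A,Y_k]_I.\]
If $m\ge4$, the same induction can be carried out on all words in the light letters.
\end{prop}
\begin{proof}
Suppose that \eqref{system} holds on the proper factors of $J$. The form $[A,Y_k]_J$ involves only these factors, and
\[\dd[A,Y_k]_J=[F_A,Y_k]_J=\pm(\xi_k[Y_k,Y_k])_J=0.\]
The last equality holds for light $k$ because $Y_k$ has even degree, and for heavy $k$ because $k$ is not repeated in $J$. This closed form has positive degree $w(J)-w_k+1$ if $k\in J$, and is zero otherwise. So it is exact on $N_k\simeq S^{p_k}$ unless $w(J)=m-3$. In that case \eqref{bianchi} and Stokes' theorem give
\[\int_{\partial N_k}(A^2)_J=-\int_{N_k}[A,\xi_kY_k]_J=\pm\int_{K_k}[A,Y_k]_J.\]
Every word in $Y_i$ contains $i$, so $A$ restricts to an adapted connection that is flat on the proper factors of $J$. Thus the left side is $\int_{\partial N_k}\langle J\rangle$. This proves the formula when $J=I$, and shows that $Y_{k,J}$ exists when $J$ is proper.

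Finally, $(\sum\xi_kY_k-A^2)_J$ is then closed by \eqref{bianchi}. Its degree lies between $2$ and $m-1$, so it has a primitive $A_J$ on $S^m$.
\end{proof}

We always take $A_J=\Prim(\sum\xi_kY_k-A^2)_J$. To estimate it we use series with nonnegative real coefficients in ungraded variables $x_k$, compared coefficient by coefficient. Write $|Z|=\sum\|Z_J\|_\infty x_J$.

\begin{lem}\label{majorant}
Let $\mathsf b\ge0$ have no constant term, and suppose that
\[\mathsf b\le C_0\mathsf b^2+\sum_k\kappa_k(1-C_0\mathsf b)^{-1}x_k(1-C_0\mathsf b)^{-1}.\]
Then the coefficient of $x_{k_1}\cdots x_{k_n}$ in $(1-C_0\mathsf b)^{-1}$ is at most $C_1^n\kappa_{k_1}\cdots\kappa_{k_n}$, where $C_1$ depends only on $C_0$.
\end{lem}
\begin{proof}
Let $\beta(z)=\sum_{n\ge1}\beta_nz^n$ solve $\beta=C_0\beta^2+z(1-C_0\beta)^{-2}$. By induction on $n$, the coefficients of $\mathsf b$ are at most $\beta_n\kappa_{k_1}\cdots\kappa_{k_n}$. By the implicit function theorem, $\beta$ and $(1-C_0\beta)^{-1}$ are analytic at $0$.
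\end{proof}

\subsection{Proof of Theorem \ref{upper}(a) and (b)}
\begin{proof}[Proof of (a)]
Take $\Lambda=\lambda^m=V_I/d\ge c$. If $d=2$, Lemma \ref{riesz} gives $|\mubar(I)|=|\int A_{\ell_1}\xi_{\ell_2}|\le C\lambda^{m+1}$.

Otherwise, permute cyclically so that $K_{\ell_d}$ is a circle. The first $d-1$ entries of $I$ are then light. So the coefficients of $A$ needed for Proposition \ref{formula} are $1$-forms, and the needed coefficients of the $Y_k$ are functions. Let $\mathsf a=\sum\|A_J\|_\lambda x_J$, summed over these $1$-forms, and let $\mathsf b=\Lambda\mathsf a$.

Normalize $Y_k$ to equal $x_k$ at a base point on $K_k$. Along a path from that point we have $Y_k=gx_kg^{-1}$, where $g$ is parallel transport for $A$. If the path has length $D\le CV_k$, the expansion of $g$ in iterated integrals gives
\begin{equation}\label{transport}
|g^{\pm1}|\le\sum_n\frac{D^n}{n!}\mathsf a^n\le e^{D/\Lambda}(1-\mathsf b)^{-1}.
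\end{equation}
Now Lemma \ref{riesz} yields
\[\mathsf b\le C\lambda^{1-m}\mathsf b^2+\sum_kC\lambda^{m+1}e^{CV_k/\Lambda}(1-\mathsf b)^{-1}x_k(1-\mathsf b)^{-1}.\]
By Proposition \ref{formula}, $\pm\mubar(I)$ is the coefficient of $x_I$ in $gx_{\ell_d}g^{-1}$, where $g$ is transport once around $K_{\ell_d}$. Hence \eqref{transport} and Lemma \ref{majorant} give
\[|\mubar(I)|\le d\,C^d\lambda^{(m+1)(d-1)}e^{CV_I/\Lambda}.\]
Since $V_I/\Lambda=d$, this is the claim.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\lambda=1$, and put $\mathsf a=\sum\|A_J\|_\lambda x_J$ and $\mathsf s=(1-\mathsf a)^{-1}$. We construct $Y_k$ using the operator $h$ of $N_k$ at most $m-3$ times in succession.

The letters are distinct, so words of $A$ containing $k$ do not contribute to $[A,Y_k]$. Split the other words as $A^0+A^+$, according to whether the weight is zero or positive. The connection $A^0$ is flat on $N_k$, which is simply connected because $p_k\ge2$. So we can solve $\dd u=-A^0u$ there, and \eqref{transport} gives $|u^{\pm1}|\le e^{CV_k}\mathsf s$.

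Put $Y_k=uY'u^{-1}$ and $B=u^{-1}A^+u$. Then
\[\dd Y_k+[A,Y_k]=u(\dd Y'+[B,Y'])u^{-1}.\]
Thus at each step of the induction, $[B,Y']_J$ differs from the exact form $[A,Y_k]_J$ by an exact form. We may therefore take $Y'_J=-h[B,Y']_J$. Every word in $B$ has positive weight, so this recursion gives
\[Y'=\sum_{j=0}^{m-3}(-h\ad_B)^jx_k.\]
We have $|B|\le e^{CV_k}\mathsf s^3$ and $\|h\|\le e^{CV_k}$. Hence both $|Y_k|$ and $|[A,Y_k]|$ are at most
\[e^{CV_k}\mathsf s^{3m}x_k\mathsf s^{3m}\le e^{CV_k}(1-3m\mathsf a)^{-1}x_k(1-3m\mathsf a)^{-1}.\]
By Lemma \ref{riesz}, the series $\mathsf a$ satisfies the hypothesis of Lemma \ref{majorant} with $\kappa_k=e^{CV_k}$. Proposition \ref{formula} now gives $|\mubar(I)|\le C^de^{CV_I}$. Finally $d\le CV_I$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}(c)}
Here $h$ is applied up to $d$ times in succession. We will replace the light variables by matrices, and estimate a large minor of the resulting operator instead of its norm.

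Discard the components not occurring in $I$, and let $h$ be the operator of Lemma \ref{cech} for the exterior. Put $V=\tau^{-m}$; we may assume $V\ge2$. Call a quantity \emph{tame} if its norm is at most $C(m,d)V^{C(m,d)}$. Let $k_1,\dots,k_s$ be the heavy entries of $I$ in order, so that $2\le s\le m-3$, and put $d_0=d-s$.

\subsubsection*{Step 1: separating the light letters}
Let $R$ be the algebra of noncommutative power series in the light variables. Run the construction of part (a) on all light words of length at most $d$. This gives a tame connection $A^0$ on the exterior which is flat on those words. It is built from brackets and linear operations on forms, so it takes values in the free Lie algebra.

Introduce a separate variable $y_i$ of degree $-w_{k_i}$ for each heavy entry. For an interval $S=[i,j]\subset[1,s]$, define on the completed tensor power $R^{\otimes S}$ the map
\[\Psi(r_i\otimes\dots\otimes r_j)=(\ad(r_i)y_i)\cdots(\ad(r_j)y_j),\]
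where $\ad$ is extended multiplicatively from the $x_k$. For monomials, the image is $r_iy_i\cdots r_jy_j$ plus words in which some light letters have moved to the right past a $y$. So $\Psi$ is injective. Let $A^0$ act on $R^{\otimes S}$ by the sum of the left multiplications in the factors. Since $A^0$ is Lie-valued, $\Psi$ turns this action into the bracket with $A^0$.

Define forms $B_S$ with values in $R^{\otimes S}$, recursively in $|S|$ and in degree, by
\begin{equation}\label{recursion}
B_{\{i\}}=\Prim\xi_{k_i}-h(A^0B_{\{i\}}),\qquad B_S=-h(A^0B_S+Q_S)\quad(|S|\ge2).
\end{equation}
Here $Q_S=\sum\pm B_{S'}\otimes B_{S''}$ is summed over the ways of cutting $S$ into two nonempty intervals, with signs such that $\Psi(Q_S)=\sum\Psi(B_{S'})\Psi(B_{S''})$. Put $Q_{\{i\}}=0$.

Consider $A=A^0+\sum_S\Psi(B_S)$ on the words whose $y$'s form an interval in order. The part of its curvature belonging to $S$ is $\Psi(\dd B_S+A^0B_S+Q_S)$. We claim that $A$ is flat in lengths less than $d$. Suppose it is flat in lengths less than $n\le d$. Apply Lemma \ref{subst} with a single color, taking $U_1$ to be the union of all the tubes. It shows that the length $n$ coefficients of $A^2$ represent the corresponding products of $f$. For $n<d$ they are therefore exact. Injectivity of $\Psi$ and \eqref{recursion} then give flatness in length $n$.

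Consequently, for $S=[1,s]$ the series
\[\Theta=\int_{\partial N_{\ell_d}}(A^0B_S+Q_S)\in R^{\otimes s}\]
has no terms of degree less than $d_0$. If $\Theta_0$ is its part of degree $d_0$, then $\pm\mubar(I)$ is a coefficient of $\Psi(\Theta_0)$. It remains to bound $\Theta_0$.

\subsubsection*{Step 2: a representation in which $\Theta_0$ has large rank}
Let $\mathfrak n$ be the free nilpotent Lie algebra of class $d$ on the light variables, and let $\mathcal U$ be its enveloping algebra. This graded algebra agrees with $R$ in degrees at most $d$. By the Poincar\'e--Birkhoff--Witt theorem it has polynomial growth, and $\mathcal U^{\otimes s}$ has no zero divisors. Polynomial growth lets us fix $n$ with
\[(\dim\mathcal U_{\le n-d_0})^s\ge\tfrac12(\dim\mathcal U_{\le n})^s.\]
Let $W=\mathcal U/\mathcal U_{>n}$, with a fixed inner product making different degrees orthogonal. Put $W_S=W^{\otimes S}$, $D=\dim W^{\otimes s}$ and $D'=\lceil D/2\rceil$.

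Multiplication by a nonzero element of degree $d_0$ is injective on $(\mathcal U_{\le n-d_0})^{\otimes s}$, so it has rank at least $D'$ on $W^{\otimes s}$. By compactness of the unit sphere in degree $d_0$, the $D'$ largest singular values of $\Theta_0$ on $W^{\otimes s}$ are at least $c(m,d)\|\Theta_0\|$.

From now on let each $x_k$ act on $W$ by $t$ times left multiplication. The number $t\in(0,1]$ will be chosen below, with $1/t$ tame. The forms $B_S$ and $Q_S$ now take values in $\End(W_S)$. The form $A^0$ acts on them by composition on the left, and strictly raises degree in $W_S$. The exterior power $\bigwedge^{D'}\Theta_0$ is the homogeneous part of $\bigwedge^{D'}\Theta$ that raises degree by $D'd_0$. A homogeneous part of an operator has norm at most that of the operator, so
\begin{equation}\label{minor}
\bigl\|\textstyle\bigwedge^{D'}\Theta\bigr\|\ge\bigl(c(m,d)\,t^{d_0}\|\Theta_0\|\bigr)^{D'}.
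\end{equation}
On the right, $\|\Theta_0\|$ still denotes the norm of the coefficient vector.

\subsubsection*{Step 3: denominators}
A \emph{denominator} of an $\End(W_S)$-valued form $Z$ is an invertible $q\in\End(W_S)$ such that $\|q\|\le1$ and $Zq$ is tame. Its \emph{cost} is $-\log|\det q|/\dim W_S$. We claim that $B_S$ and $Q_S$ have a common denominator of cost at most $CV$.

For a linear map $Z$ from $W_S$ to a Euclidean space, put $q_Z=(1+Z^*Z)^{-1/2}$. Then $\|q_Z\|\le1$, $\|Zq_Z\|\le1$ and $\det q_Z=1/\HH(Z)$. Note also that precomposition with a contraction does not increase $\HH$. We examine the three operations in \eqref{recursion}.

\emph{Tensor products.} If $q'$ and $q''$ are denominators of $B_{S'}$ and $B_{S''}$, then $q'\otimes q''$ is a denominator of $B_{S'}\otimes B_{S''}$. The costs add.

\emph{Sums.} Given denominators $q$ and $q'$ of two forms, put $Z=q'^{-1}q$ and $q''=qq_Z$. Both $q^{-1}q''$ and $q'^{-1}q''$ are contractions, so $q''$ is a common denominator. Since $\HH(Z)\le\HH(q'^{-1})\le2^{\dim W_S/2}/|\det q'|$, its cost exceeds the sum of the two costs by at most $1$.

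\emph{Solving $B=-h(A^0B+Q)$.} This equation commutes with right multiplication. So after multiplying by a denominator of $Q$, we may assume that $Q$ is tame. Write $h=h_0+\iota T\pi$, where $T$ now stands for $T\otimes1_{W_S}$, and put $\zeta=T\pi(A^0B+Q)$. Then
\[B=-(1+h_0A^0)^{-1}(h_0Q+\iota\zeta),\]
where the inverse is a finite Neumann series and is tame. Substituting back gives
\[\zeta=T(\gamma-E\zeta),\qquad E=\pi A^0(1+h_0A^0)^{-1}\iota,\]
with $\gamma$ tame. The norm of $E$ is at most $t$ times a tame quantity. Choose $t$ so that $\|E\|\le1$ for all $S$.

The operator $ET$ strictly raises degree in $W_S$, so $\det(1+ET)=1$. We have $\zeta=T'\gamma$ with $T'=T(1+ET)^{-1}$, and
\[\HH(T')^2=\det\bigl((1+ET)^*(1+ET)+T^*T\bigr)\le\det\bigl(3(1+T^*T)\bigr)\le e^{CV\dim W_S}\]
by Lemma \ref{cech}. Put $Z=\zeta/(1+\|\gamma\|)$. Then $\HH(Z)\le\HH(T')$ and $\zeta q_Z$ is tame. Hence $Bq_Z$ and $Qq_Z$ are tame. This operation therefore adds at most $CV$ to the cost.

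For $S=\{i\}$, apply the last operation to $B_{\{i\}}-\Prim\xi_{k_i}$, with the tame form $Q=A^0\Prim\xi_{k_i}$. The claim follows by induction on $|S|$. The number of operations is bounded in terms of $s\le m-3$, which is why the constant does not depend on $d$.

\subsubsection*{Step 4: conclusion}
Let $q$ be the common denominator for $S=[1,s]$. Then $\Theta q$ is tame. All singular values of $q^{-1}$ are at least $1$, so
\[\bigl\|\textstyle\bigwedge^{D'}\Theta\bigr\|\le\|\Theta q\|^{D'}/|\det q|\le\|\Theta q\|^{D'}e^{CVD}.\]
Compare this with \eqref{minor} and use $D\le2D'$. We obtain
\[\|\Theta_0\|\le C(m,d)V^{C(m,d)}e^{2CV}.\]
The factor in front of the exponential is at most $C(m,d)e^V$. This proves (c).\qed

\section{Application to optimal thickness in codimension at least 3}\label{S:converse}

\begin{proof}[Proof of Theorem \ref{D}]
All letters are heavy. So there are finitely many words of weight $m-3$, each is admissible for every link, and those of length at least $3$ have exponential type. By \cite[Theorems A and B]{KKM}, the right side of the asserted estimate is at most a constant times $\tau(f)^{-m}$.

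For the converse, recall that the isotopy classes in question form a finitely generated abelian group $\mathcal L$ under connected sum \cite{Hae}. Milnor invariants are homomorphisms on $\mathcal L$, and together they are injective on $\mathcal L\otimes\QQ$. This is \cite[Propositions 5.4 and 5.5]{KKM}, which rests on \cite{Hae,CFS}.

Consider fused chains with at least two colors, with any missing components added as split unknots. Each component is a connected sum of components of a trivial link in codimension at least $3$, so it is unknotted. By Corollary \ref{operations}(b), the nonzero invariants of such a link are indexed by rearrangements of a single word. Lemma \ref{span} applies to every $f\in\mathcal L$. Indeed, its proof uses only the vanishing of products obtained by deleting and rearranging letters of $I$, and here these have weight less than $m-3$. So we can choose a basis $g_1,\dots,g_n$ of $\mathcal L\otimes\QQ$ consisting of fused chains with all $L_j=1$.

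Let $d_i$ be the length of the chain underlying $g_i$. Changing one clasp gives, for each integer $L$, a link $g_i(L)$ whose invariants are $L$ times those of $g_i$. By Lemmas \ref{polyclasp} and \ref{expclasp}, the size $\rho$ of this clasp satisfies
\[\rho^m\le C\bigl(1+|L|^{\frac m{m+1}}\bigr)\quad\text{if }d_i=2,\qquad\rho^m\le C\log(2+|L|)\quad\text{if }d_i\ge3.\]

Write $f=\sum t_ig_i$ in $\mathcal L\otimes\QQ$. Each $g_i$ has invariants of only one length, so $|t_i|$ is bounded by a constant times the largest invariant of $f$ of length $d_i$. The difference $f_0=f-\sum g_i(\lfloor t_i\rfloor)$ has bounded invariants, so it belongs to a finite subset of $\mathcal L$ independent of $f$. Hence $f$ is obtained from one of finitely many links $f_0\#g_1\#\cdots\#g_n$ by changing $n$ clasps. Lemma \ref{insert} gives the required thickness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.
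\bibitem{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977).
\bibitem{Coc} T. D. Cochran, \emph{Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. \textbf{84} (1990), no.~427.
\bibitem{CFS} D. Crowley, S. C. Ferry and M. Skopenkov, \emph{The rational classification of links of codimension $>2$}, Forum Math. \textbf{26} (2014); arXiv:1106.1455.
\bibitem{FK} M. Freedman and V. Krushkal, \emph{Geometric complexity of embeddings in $\RR^d$}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1311.2667.
\bibitem{Hae} A. Haefliger, \emph{Enlacements de sph\`eres en codimension sup\'erieure \`a 2}, Comment. Math. Helv. \textbf{41} (1966/67).
\bibitem{KKM} R. Komendarczyk, R. Koytcheff and F. Manin, \emph{Milnor invariants and thickness of spherical links}, arXiv:2509.02883.
\bibitem{KM} R. Komendarczyk and A. Michaelides, \emph{Ropelength, crossing number and finite type invariants of links}, arXiv:1604.03870.
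\bibitem{Luck} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994).
\bibitem{Mas} W. S. Massey, \emph{On the normal bundle of a sphere imbedded in Euclidean space}, Proc. Amer. Math. Soc. \textbf{10} (1959).
\bibitem{Mil1} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954).
\bibitem{Mil2} J. Milnor, \emph{Isotopy of links}, in Algebraic geometry and topology, Princeton Univ. Press, 1957.
\bibitem{Por} R. Porter, \emph{Milnor's $\mubar$-invariants and Massey products}, Trans. Amer. Math. Soc. \textbf{257} (1980).
\bibitem{Tur} V. G. Turaev, \emph{The Milnor invariants and Massey products}, Zap. Nauchn. Sem. LOMI \textbf{66} (1976).
\end{thebibliography}
\end{document}
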